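\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\X{{\mathcal X}}
\def\K{{\mathcal K}}
\def\G{{\mathcal G}}
\def\J{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cE{{\mathcal E}}
\def\ind{{\bf 1}}
\newcommand{\nq}[1]{\|#1\|_q}
\newcommand{\no}[1]{\|#1\|_1}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Donsker--Varadhan bounds in norm for every Markov chain, and the shape transition on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the local times of an arbitrary Markov chain are, with probability $1-e^{-h}$, close in $q$-norm to a profile whose Donsker--Varadhan cost is at most $h$. The constants depend only on $q$ and on the precision. For every random walk on every countable group, we deduce that one variational formula gives the upper tail of the $q$-norm of the local times, at all levels above a fixed multiple of its typical size. For symmetric transient walks we go down to the scale of the mean, and we treat the shape transition, including the critical value of $q$.
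\end{abstract}

{\em Keywords and phrases}: self-intersection local times, large deviations, Markov chains, random walks on groups.

{\em AMS subject classification numbers}: 60F10, 60J10, 60J55, 60B15.

\section{Introduction}

Let $\{S(k),\ k\in\N\}$ be a Markov chain on a countable set $\X$, with transition matrix $p$, and let $P_x$ be its law when it starts at $x$. Fix a real $q>1$. The local times and the $q$-fold self-intersection local time are
\[
l_n(z)=\sum_{k=0}^{n-1}\ind_{\{S(k)=z\}}
\qquad\text{and}\qquad
\nq{l_n}^q=\sum_{z\in\X}l_n(z)^q .
\]
We ask how unlikely a large value of $\nq{l_n}$ is, and what $l_n$ looks like when it occurs.

For simple random walk on $\Z^d$, $d\ge3$, Asselah \cite{A10}, following work with Castell \cite{AC}, showed that two strategies compete to produce an excess of order $n$ in $\nq{l_n}^q$.
\begin{itemize}
\item Strategy A piles up local time of order $n^{1/q}$ on a few sites. Its cost, that is minus the logarithm of its probability, is of order $n^{1/q}$. It wins when $q>q_c=\frac d{d-2}$.
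\item Strategy B folds the walk into a region of volume of order $n$. Its cost is of order $n^{1-2/d}$. It wins when $q<q_c$.
\end{itemize}
The case $q=q_c$ was left open in \cite{A10}. Exact constants have been found one regime at a time. Chen's monograph \cite{Chen} covers $q=2$ in $d\le3$, and \cite{A09} covers $q=2$ in $d\ge5$. For symmetric walks in continuous time, and deviations much larger than the mean, Castell \cite{Ca} solved the critical case. The other cases, and stable walks, are due to Laurent \cite{La10,La12}, Becker and K\"onig \cite{BK}, and Castell, Laurent and M\'elot \cite{CLM}. At the scale of the mean, the critical bounds of \cite{Ca} need a large excess, and their constants do not match.

Each time, the answer is the one suggested by the theory of Donsker and Varadhan \cite{DV}, although that theory does not apply. The space is not compact, and the $q$-norm is neither bounded nor continuous in the relevant topology. K\"onig \cite{Ko} surveys the ways around these obstacles, which all use the geometry of $\Z^d$. The compactification of Mukherjee and Varadhan \cite{MV}, developed in \cite{EP,Pa}, uses the translations of Euclidean space. For general chains, there are non-asymptotic bounds on a given finite set, with an error that grows with its size \cite{BHK}, and bounds for convex events and a favourable starting point \cite{Ce}.

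Our main finding is that no geometry is needed. The Donsker--Varadhan upper bound holds in norm, at finite times, and uniformly over all Markov chains.

We call {\it profile} a finitely supported function $\rho:\X\to[0,\infty)$, and we set
\[
I(\rho)=\sup_u\ \sum_z\rho(z)\log\frac{u(z)}{pu(z)},
\]
where $u$ runs over the functions bounded away from $0$ and $\infty$. The functional $I$ is nonnegative, subadditive and homogeneous of degree one. Define
\[
\K_{n,h}=\{\rho:\ \no\rho\le n,\ I(\rho)\le h\},\qquad
\beta_{n,h}=\sup_{\rho\in\K_{n,h}}\nq\rho ,
\]
and
\[
g_n=\sup_xE_x[l_n(x)],\qquad m_n=\big(n\,g_n^{q-1}\big)^{1/q}.
\]

\begin{theorem}\label{theo-chain}
For $q>1$ and $\epsilon\in(0,1)$ there is $C=C(q,\epsilon)$ such that, for every Markov chain, every $x\in\X$, every $n\ge1$ and every $h\ge C$,
\begin{equation}\label{main}
P_x\Big(\inf_{\rho\in\K_{n,h}}\nq{l_n-\rho}>\epsilon\,\beta_{n,h}+C\,m_n\Big)\le e^{-h}.
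\end{equation}
\end{theorem}

We assume neither reversibility, nor irreducibility, nor transience. Inequality \eqref{main} has the form of Borell's inequality for Gaussian measures \cite{Bo}, with $\K_{n,h}$ in place of a ball of the Cameron--Martin space. The term $Cm_n$ cannot be dropped: for the shift on $\Z$ we have $\K_{n,h}=\{0\}$ and $\nq{l_n}=m_n$.

The second theorem shows that \eqref{main} is sharp for all random walks. Here $\X$ is a countable group, $p(x,y)=\mu(x^{-1}y)$ for an arbitrary probability $\mu$, and $P$ is the law of the walk started at the identity $o$. In this case $E\nq{l_n}^q$ is comparable to $m_n^q$ (Lemma~\ref{lem-mean}). Let
\[
\J_n(b)=\inf\{I(\rho):\ \no\rho\le n,\ \nq\rho\ge b\}.
\]

\begin{theorem}\label{theo-group}
For $q>1$ and $\epsilon\in(0,1)$ there is $C=C(q,\epsilon)$ such that, for every random walk on every countable group, every $n\ge1$ and every $b\ge Cm_n$,
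\[
e^{-\J_n((1+\epsilon)b)}\le P\big(\nq{l_n}\ge b\big)\le e^{-\J_n((1-\epsilon)b)}.
\]
\end{theorem}

The third theorem concerns the scale of the mean, which is the one studied in \cite{A10}. There, $l_n$ keeps fluctuating around its profile, and the formula has to be corrected. Suppose that the walk is symmetric and transient. The total number $\cN$ of visits to $o$ is geometric, with finite mean $g$. Let $Z_u$ be the sum of a Poisson number, of mean $u/g$, of independent copies of $\cN$. For $F:\N\to\R$ with $F(0)=0$, set
\[
\kappa_F=\frac{E[F(\cN)]}g,\qquad
\Theta_F(u)=E[F(Z_u)]-\kappa_Fu,\qquad
\Theta_F[\rho]=\sum_z\Theta_F(\rho(z)).
\]
We drop the index when $F(k)=k^q$. For instance, $\Theta(u)=u^2$ when $q=2$, and $\Theta(u)=u^3+3(2g-1)u^2$ when $q=3$. For $\xi>0$, let
\[
\mathcal A_n(\xi)=\big\{\nq{l_n}^q-E\nq{l_n}^q\ge\xi n\big\},\qquad
J_n(\xi)=\inf\{I(\rho):\ \no\rho\le n,\ \Theta[\rho]\ge\xi n\}.
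\]

\begin{theorem}\label{theo-mean}
Consider a symmetric transient random walk on a countable group. For $q>1$, $0<\epsilon<\xi$ and $n$ large enough,
\begin{equation}\label{mean}
e^{-J_n(\xi+\epsilon)}\le P\big(\mathcal A_n(\xi)\big)\le e^{-J_n(\xi-\epsilon)}.
\end{equation}
Moreover, there is $a>0$ such that, conditionally on $\mathcal A_n(\xi)$ and with probability tending to one, some profile $\rho$ with $\no\rho\le n$ and $I(\rho)\le J_n(\xi+\epsilon)$ satisfies
\begin{equation}\label{shape}
\sup_{|A|\le an}\nq{(l_n-\rho)\ind_A}\le\epsilon n^{1/q}
\quad\text{and}\quad
\Big|\sum_zF(l_n(z))-\kappa_Fn-\Theta_F[\rho]\Big|\le\epsilon n,
\end{equation}
for $F(k)=k^q$ and for $F=\ind_{\{j\}}$, $1\le j\le1/\epsilon$.
\end{theorem}

Thus an almost optimal profile reproduces both the peaks of $l_n$ and the statistics of its bounded values. No moment, scaling or regularity condition is imposed on $\mu$.

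We can now locate the transition on any finitely generated group. Let $d$ be the degree of its volume growth, with $d=\infty$ and $q_c=1$ if the growth is not polynomial. Set $\chi_q=\inf_{\rho\ne0}I(\rho)/\nq\rho$. The best cost that strategy A achieves, with multiples of a fixed profile, is $\chi_q(\xi n)^{1/q}$.

\begin{corollary}\label{cor-shape}
Let $\mu$ be symmetric, with finite generating support, on a group with $3\le d\le\infty$. Fix $\xi>0$.
\begin{itemize}
\item[(i)] If $q<q_c$, then $-\log P(\mathcal A_n(\xi))\asymp n^{1-2/d}$.
\item[(ii)] If $q>q_c$, or if $q=q_c$ and $d\ge4$, then $0<\chi_q<\infty$ and $-\log P(\mathcal A_n(\xi))\sim\chi_q(\xi n)^{1/q}$.
\item[(iii)] If $q=d=3$, then $-\log P(\mathcal A_n(\xi))\asymp n^{1/3}$. For large $n$ it is at most $C\xi^{2/3}n^{1/3}$, with $C$ independent of $\xi$, whereas $\chi_3>0$. So strategy B beats strategy A when $\xi$ is small.
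\end{itemize}
\end{corollary}

Everything rests on the following estimate, whose proof is short. It says that a Sobolev inequality gives exponential moments of $\nq{l_n}$, with the same constant.

\begin{proposition}\label{prop-exp}
Consider any Markov chain. Let $\theta>0$ and $\lambda\ge1/n$ be such that
\begin{equation}\label{sob}
\theta\nq\rho\le I(\rho)+\lambda\no\rho\qquad\text{for all profiles }\rho.
\end{equation}
Then, for $\epsilon\in(0,1)$, $x\in\X$ and any stopping time $\tau\le n$,
\begin{equation}\label{exp}
E_x\exp\big((1-\epsilon)^2\theta\nq{l_\tau}-\lambda\tau\big)\le\exp\big(4q\epsilon^{-2}\theta\,m_n\big).
\end{equation}
Conversely, if \eqref{sob} fails, then $\sup_xE_x\exp(\theta\nq{l_k}-\lambda k)$ grows exponentially in $k$.
\end{proposition}

Here is the idea. At time $k$, the norm $\nq{l_k}$ grows by about $V_k(S(k))$, where $V_k=(l_k/\nq{l_k})^{q-1}$. For a frozen potential, \eqref{sob} provides a Feynman--Kac supermartingale. Our potential moves, but it increases only at the site where the chain stands. Lowering a potential preserves the supermartingale property. Raising it at the current site costs a diagonal Green function, which convexity compares with the free one. So we never count potentials or sets, and this is why compactness plays no role.

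For Theorem~\ref{theo-chain}, we cut the path into blocks of equal norm, whose number is controlled by \eqref{exp}. By uniform convexity, there is a scale at which consecutive groups of blocks have nearly the same local times. The first group then predicts the next ones, and these form a loop. The probability of such a loop is governed exactly by $I$. For the lower bound, an extreme point argument shows that two types of loops suffice. For Theorem~\ref{theo-mean}, the profile is the compensator of $l_n$ under the conditioned law.

Several ingredients are borrowed. The change of measure in Lemma~\ref{lem-route} is that of \cite{DV}. Martingales built from a potential that follows the local times are familiar for reinforced processes; see for instance \cite{STZ}. The choice of a scale is Pisier's martingale argument \cite{Pi}. The variable $Z_u$ is the local time of random interlacements, and problems such as $J_n$ come from the Swiss cheese of van den Berg, Bolthausen and den Hollander \cite{BBH}; see also \cite{Sz,CN}. Section~\ref{sec-mean} is in the spirit of the entropy method \cite{GPV}, and Doob decompositions were used for the range in \cite{AS}.

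Two questions remain open in this generality: deviations below the scale of the mean, and the scale of the mean for non-symmetric walks.

Section~\ref{sec-general} introduces loops and proves Proposition~\ref{prop-exp}. Theorems~\ref{theo-chain} and~\ref{theo-group} are proved in Section~\ref{sec-far}, Theorem~\ref{theo-mean} in Section~\ref{sec-mean}, and Corollary~\ref{cor-shape} in Section~\ref{sec-shape}. The Appendix contains the proofs of three elementary lemmas.

\section{General considerations}\label{sec-general}

We write $q'=q/(q-1)$ and $\scal{f,f'}=\sum_zf(z)f'(z)$. We often use the entropy inequality $\tilde E[\Psi]\le H(\tilde P|P)+\log E[e^\Psi]$.

\subsection{Routes and loops}

For a path $\omega=(\omega_0,\dots,\omega_k)$ of length $|\omega|=k$, let
\[
p(\omega)=\prod_{i<k}p(\omega_i,\omega_{i+1}),\qquad l_\omega=\sum_{i<k}\ind_{\{\omega_i\}}.
\]
We write $\omega\preceq w$ when $\omega$ is an initial segment of $w$. A set of paths from $x$ is {\it prefix-free} if none of them is an initial segment of another. Their weights $p(\omega)$ then sum to at most one.

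A {\it route} from $x$ is a finitely supported probability $Q$ on the paths from $x$ of positive weight. It is a {\it bridge} if all its paths end at the same site, and a {\it loop} if this site is $x$. We set
\[
\rho_Q=\sum_\omega Q(\omega)\,l_\omega,\qquad H(Q)=\sum_\omega Q(\omega)\log\frac{Q(\omega)}{p(\omega)}.
\]
We say that $Q$ {\it has cost} $c$ if $\sum_{\omega\preceq w}Q(\omega)/p(\omega)\le e^c$ for every infinite path $w$. A route of cost $c$ also has any larger cost.

\begin{lemma}\label{lem-route}
(a) Let $W$ be a set of paths from $x$, and let $a$ be the $P_x$-probability that $S$ begins with a path of $W$. Any route from $x$ of cost $c$ satisfies $Q(W)\le e^ca$. If $a>0$, some route carried by $W$ has cost $1+\log(1/a)$.

(b) Costs add when a bridge is followed by an independent route from its endpoint.

(c) A loop of cost $c$ satisfies $I(\rho_Q)\le c$. A loop with prefix-free support satisfies $I(\rho_Q)\le H(Q)$.
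\end{lemma}

\begin{proof}
We have $Q(W)=E_x\sum_{\omega\in W,\,\omega\preceq S}Q(\omega)/p(\omega)\le e^ca$. Conversely, take $Q$ proportional to $p$ on a finite set of minimal elements of $W$ of total weight at least $a/e$. For (b), sum over the second path, then over the first.

For (c), let $p_u(x,y)=p(x,y)u(y)/pu(x)$, which is a stochastic matrix. On a closed path, $\scal{\log(u/pu),l_\omega}=\log(p_u(\omega)/p(\omega))$. By Jensen's inequality, the $Q$-mean of this quantity is at most
\[
\log\sum_\omega p_u(\omega)\frac{Q(\omega)}{p(\omega)}\le c,
\]
since the sum is the mean of $\sum_{\omega\preceq S}Q(\omega)/p(\omega)$ for the chain $p_u$. The same $Q$-mean is also at most $H(Q)+\log\sum_{Q(\omega)>0}p_u(\omega)$, and this gives the second claim.
\end{proof}

The next two lemmas are standard, and are proved in the Appendix.

\begin{lemma}\label{lem-stat}
For a profile $\rho\ne0$, $I(\rho)$ is the minimum of $\sum_{x,y}\rho(x)\tilde p(x,y)\log\frac{\tilde p(x,y)}{p(x,y)}$ over the stochastic matrices $\tilde p$ on the support of $\rho$ that leave $\rho$ invariant.

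Suppose that $I(\rho)<\infty$. Let $\tilde P$ be the law of the chain which starts from $\nu=\rho/\no\rho$, follows a minimizer $\tilde p$ for $\lfloor\no\rho\rfloor$ steps, and follows $p$ afterwards. Then $H(\tilde P|P_\nu)\le I(\rho)$, and $\tilde E[l_n]\ge\rho$ for $n\ge\no\rho$.
\end{lemma}

\begin{lemma}\label{lem-mean}
For a random walk on a group, $E\nq{l_n}^q/m_n^q$ lies between two positive constants that depend only on $q$. If the walk is transient, then $E\nq{l_n}^q\le\kappa n$, and $\nq{l_n}^q/n\to\kappa$ almost surely and in mean.
\end{lemma}

On a group, two families of loops can be joined as follows.

\begin{lemma}\label{lem-glue}
Consider a random walk on a group. For $i=1,2$, let $Q_i$ be a loop of length at most $t_i$ and cost $c_i$, let $\alpha_i\ge0$, and put $k_i=(\lfloor\alpha_i\rfloor-1)_+$. For $a\in(0,1)$, let $D_i=\{z:\ Q_i(l_\omega(z)>0)\ge a\}$.

There is a route of length at most $\sum\alpha_it_i$ and cost $\sum\alpha_ic_i+1+2\log(1/a)$ made of $k_1$ samples of $Q_1$, a connecting path of length at most $t_1+t_2$, and $k_2$ samples of a translate $Q_2'$ of $Q_2$, all independent. Moreover, $Q_2'=Q_2$ or $D_1\cap D_2=\emptyset$.
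\end{lemma}

\begin{proof}
If $k_1k_2=0$, there is nothing to connect. Let $z_i$ be the root of $Q_i$. If $D_1\cap D_2=\emptyset$, translate $z_2$ to $z_1$. Otherwise, pick $z\in D_1\cap D_2$. By Lemma~\ref{lem-route}(a), the walk goes from $z_1$ to $z$ within $t_1$ steps with probability at least $ae^{-c_1}$. By the same lemma and the strong Markov property, it goes from $z$ to $z_2$ within $t_2$ steps with probability at least $ae^{-c_2}$. Hence some bridge from $z_1$ to $z_2$ has length at most $t_1+t_2$ and cost $c_1+c_2+1+2\log(1/a)$.
\end{proof}

\subsection{A supermartingale with a moving potential}

Fix $\lambda>0$, and let $g^\lambda=\sup_x\sum_ke^{-\lambda k}p^k(x,x)$. A finitely supported $V\ge0$ is {\it admissible} if $\scal{V,\rho}\le I(\rho)+\lambda\no\rho$ for all profiles. Under \eqref{sob}, this holds as soon as $\|V\|_{q'}\le\theta$.

\begin{lemma}\label{lem-super}
Let $s\in(0,1)$ and $A\ge g^\lambda/(1-s)$. Let $V_0=0$, and let $V_{k+1}$ be a function of $S(0),\dots,S(k)$. Assume that $V_{k+1}/s$ is admissible, and that $V_{k+1}(z)\le V_k(z)$ for $z\ne S(k)$. Then, for any bounded stopping time $\tau$,
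\[
E_x\exp\Big(\sum_{k<\tau}\big[V_{k+1}-A(V_{k+1}-V_k)_+\big](S(k))-\lambda\tau\Big)\le1 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $T_x$ be the first return time to $x$, and
\[
r_V(x)=E_x\big[\exp(\scal{V,l_{T_x}}-\lambda T_x);\ T_x<\infty\big].
\]
We claim that $r_V(x)\le1$ when $V$ is admissible. Take a finite set of excursions from $x$, with weights $p(\omega)e^{\scal{V,l_\omega}-\lambda|\omega|}$. Let $\Sigma$ be their total weight, and let $Q$ be the loop obtained by normalizing. By Lemma~\ref{lem-route}(c),
\[
I(\rho_Q)\le H(Q)=\scal{V,\rho_Q}-\lambda\no{\rho_Q}-\log\Sigma\le I(\rho_Q)-\log\Sigma .
\]
Thus $\Sigma\le1$, and the claim follows. Now $V\mapsto r_V(x)$ is convex, and $1-r_0(x)\ge1/g^\lambda$. Therefore, when $V/s$ is admissible,
\begin{equation}\label{green}
1-r_V(x)\ge(1-s)(1-r_0(x))\ge1/A .
\end{equation}

\noindent{\bf Step 2:} Let $\zeta$ be independent of $S$, with $P(\zeta\ge k)=e^{-\lambda k}$ for $k\in\N$. For $V/s$ admissible, set
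\[
u_V(x)=E_x\exp\sum_{k\le\zeta}V(S(k))\ \ge1 .
\]
This function is bounded. Indeed, run the path until it hits the support $D$ of $V$, then until its last visit to the site it has hit, then for one more step, and repeat. There are at most $|D|$ stages, and by \eqref{green} each contributes a factor at most $Ae^{\max V}$. The Markov property gives
\begin{equation}\label{harm}
u_V\ge e^{V-\lambda}\,pu_V .
\end{equation}
Decomposing at $T_x$, we find $u_V(x)=B/(1-r_V(x))$, where $B$ is the contribution of $\{\zeta<T_x\}$. As functions of $V(x)$, both $B$ and $r_V(x)$ are proportional to $e^{V(x)}$. Hence
\begin{equation}\label{deriv}
\frac{\partial\log u_V(x)}{\partial V(x)}=\frac1{1-r_V(x)}\le A .
\end{equation}

\noindent{\bf Step 3:} The potential $\min(V_k,V_{k+1})$ lies below $V_k$, and differs from $V_{k+1}$ only at $S(k)$. Since $u_V$ increases with $V$, \eqref{deriv} yields
\[
u_{V_{k+1}}(S(k))\le\exp\big(A(V_{k+1}-V_k)_+(S(k))\big)\,u_{V_k}(S(k)).
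\]
Together with \eqref{harm} for $V_{k+1}$, this shows that
\[
u_{V_j}(S(j))\,\exp\Big(\sum_{k<j}\big[V_{k+1}-A(V_{k+1}-V_k)_+\big](S(k))-\lambda j\Big)
\]
is a supermartingale in $j$. It starts at $1$, and $u_{V_j}\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-exp}}

Cutting time into intervals of length $n$ gives $g^\lambda\le g_n/(1-e^{-1})\le2g_n$. Set
\[
s=1-\epsilon,\quad A=\frac{2g_n}\epsilon,\quad R=\frac{qA}\epsilon,\quad a=(nR^{q-1})^{1/q},\quad\Phi_k=(a^q+\nq{l_k}^q)^{1/q},
\]
and
\[
V_k=s\theta\,\frac{(l_k^{q-1}-R^{q-1})_+}{\Phi_k^{q-1}} .
\]
Then $\|V_k/s\|_{q'}\le\theta$, and Lemma~\ref{lem-super} applies. Let $l=l_{k+1}(S(k))$. If $l>R$, then $A(l^{q-1}-(l-1)^{q-1})\le Aq\,l^{q-2}\le\epsilon\,l^{q-1}$. If $l\le R$, then $V_{k+1}(S(k))=0$. In both cases,
\[
\big[V_{k+1}-A(V_{k+1}-V_k)_+\big](S(k))\ge s\theta\,\frac{s\,l^{q-1}-R^{q-1}}{\Phi_{k+1}^{q-1}}\ge s^2\theta(\Phi_{k+1}-\Phi_k)-\frac{\theta a}n .
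\]
The last inequality uses convexity of the norm, and $(R/a)^{q-1}=a/n$. The sum over $k<\tau$ is therefore at least $s^2\theta\nq{l_\tau}-2\theta a$. As $a\le2q\epsilon^{-2}m_n$, we obtain \eqref{exp}.

For the converse, let $\no\rho=1$. The entropy inequality, with the law of Lemma~\ref{lem-stat} for $k\rho$, gives $\log\sup_xE_xe^{\theta\nq{l_k}}\ge k(\theta\nq\rho-I(\rho))$. \qed

\section{The regime far above the mean}\label{sec-far}

Any profile $\rho\ne0$ with $I(\rho)<\infty$ belongs to $\K_{n,h}$ after division by $\no\rho/n+I(\rho)/h$. Therefore,
\begin{equation}\label{sob2}
\text{if }b\ge\beta_{n,h},\text{ then \eqref{sob} holds with }\theta=\frac hb\text{ and }\lambda=\frac hn .
\end{equation}

\subsection{Approximate decomposition into loops}

Fix $\delta\in(0,1/4)$. For a profile $f\ne0$ and $t>0$, define
\[
c(f,t)=1-\log\max_{z:\,f(z)>0}P_z\big(\exists k\le t:\ S(k)=z,\ \nq{l_k-f}\le2\delta\nq f\big).
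\]
When $c(f,t)$ is finite, Lemma~\ref{lem-route}(a) gives a loop $Q_{f,t}$ of cost $c(f,t)$, all of whose paths satisfy
\begin{equation}\label{near}
|\omega|\le t\qquad\text{and}\qquad\nq{l_\omega-f}\le2\delta\nq f .
\end{equation}

\begin{proposition}\label{prop-decomp}
There is $C_1=C_1(q,\delta)$ with the following property. Let $h\ge C_1$ and $\max(\beta_{n,h},C_1m_n)\le b\le n$. With each trajectory one can associate a number $Y\in[0,n]$ and a finite family $(f_B,t_B)_{B\in\G}$, taken from a fixed countable set, such that $\nq{f_B}\le2\delta b$ and
\begin{equation}\label{dec1}
\sum_Bt_B\le(1+\delta Y)n,\quad\ \sum_B\nq{f_B}\le2Yb,\quad\ \Big\|l_n-\sum_Bf_B\Big\|_q\le6\delta(1+Y)b .
\end{equation}
Moreover, for every $x$,
\begin{equation}\label{dec2}
E_x\big[e^{hY/8}\big]\le e^{3h},\qquad
E_x\exp\Big(\sum_Bc(f_B,t_B)-\delta hY\Big)\le e^{\delta h}.
\end{equation}
\end{proposition}

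\begin{proof}
Let $r=\lceil5/\delta\rceil$. By uniform convexity of $\ell^q$, there is $\alpha=\alpha(q,\delta)>0$ such that, for $f_1,\dots,f_r$ in the unit ball,
\begin{equation}\label{uc}
\max_a\nq{f_a-f_1}>\delta^2\quad\Longrightarrow\quad
\frac1r\sum_a\nq{f_a}^q-\Big\|\frac1r\sum_af_a\Big\|_q^q\ge\alpha .
\end{equation}
Set $i_0=\lceil1/(\alpha\delta)\rceil$ and $N=\lceil r^{i_0}/\delta\rceil$. We take $C_1\ge128qN$, and enlarge it in Step 3.

\medskip\noindent{\bf Step 1:} We cut the path into blocks. Let $\tau_0=0$, and let $\tau_j$ be the first time $t$ at which $\nq{l_t-l_{\tau_{j-1}}}\ge b/N$ or $t-\tau_{j-1}\ge n/N$, with $t>\tau_{j-1}$. The local time $\ell_j=l_{\tau_j}-l_{\tau_{j-1}}$ of the $j$-th block satisfies $\nq{\ell_j}\le2b/N$ and $\no{\ell_j}\le2n/N$. Let $M$ be the first $j$ with $\tau_j\ge n$, and set $Y=M/N$.

Take $\theta$ and $\lambda$ from \eqref{sob2}. By \eqref{exp} with $\epsilon=1/2$, the conditional mean of $\exp(\theta\nq{\ell_j}/4-\lambda\no{\ell_j})$ given the past is at most $e^{16q\theta m_n}\le e^{h/(8N)}$. The stopping rule ensures that $\theta\nq{\ell_j}+\lambda\no{\ell_j}\ge h/N$. Hence $\exp(\frac{jh}{8N}-\frac54\lambda\tau_j)$ is a supermartingale. Since $\tau_M\le2n$, the first bound of \eqref{dec2} follows.

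\medskip\noindent{\bf Step 2:} We choose a scale. For $0\le i\le i_0$, divide the sequence of blocks into consecutive {\it groups of level $i$}, of $r^i$ blocks each. The local time $\ell_B$ of such a group has norm at most $\eta_i=2r^ib/N$. A group $B$ of level $i\ge1$ is made of groups $B_1,\dots,B_r$ of level $i-1$. We call $B$ {\it steady} if $\nq{\ell_{B_a}-\ell_{B_1}}\le\delta^2\eta_{i-1}$ for all $a$. We call it {\it good} if, in addition, $\nq{\ell_{B_1}}\ge\delta\eta_{i-1}$. We set $f_B=r\ell_{B_1}$, and we let $t_B$ be the duration of $B$, rounded up to a multiple of $\delta n/N$.

Let $M'$ be the largest multiple of $r^{i_0}$ smaller than $M$. Consider
\[
e_i=\sum_Br^i\,\nq{\ell_B/\eta_i}^q\ \in[0,M],
\]
where the sum is over the groups of level $i$ within the first $M'$ blocks. By \eqref{uc} and convexity, $e_{i-1}-e_i$ is at least $\alpha$ times the number of these blocks that lie in unsteady groups of level $i$. So this number is at most $\delta M$ for some $i\in\{1,\dots,i_0\}$. Take the first such $i$, and let $\G$ be the set of good groups of level $i$ within the first $M'$ blocks.

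We have $\nq{f_B}\le\eta_i\le2\delta b$, and the first two bounds of \eqref{dec1} are immediate. For the third one, the blocks after $M'$ contribute at most $2\delta b$, and the unsteady groups at most $2\delta Yb$. A steady group contributes at most $2\delta\eta_i$, through $\ell_B-f_B$ if it is good and through $\ell_B$ otherwise. The steady groups thus contribute at most $4\delta Yb$.

\medskip\noindent{\bf Step 3:} We bound the probability that a given group $B$ is good. Condition on the path up to the end of $B_1$, write $f=\ell_{B_1}$, and consider the probability $\pi=f^q/\nq f^q$. If $B$ is good, then $\nq{\ell_{B_a}-f}\le\delta\nq f$, so the sites missed by $B_a$ have $\pi$-measure at most $\delta^q$. Hence the sites visited by both $B_2$ and $B_r$ have $\pi$-measure at least $1/2$.

For such a site $z$, let $\omega$ be the closed path from the first visit to $z$ in $B_2$ to the first visit to $z$ in $B_r$. It contains $B_3,\dots,B_{r-1}$, and is contained in the union of $B_2,\dots,B_r$. So $|\omega|\le t_B$, and
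\[
\nq{l_\omega-f_B}\le\big((r-3)\delta+3+2(1+\delta)\big)\nq f\le2\delta\nq{f_B}.
\]
We average over $z$, and use the strong Markov property at the first visit to $z$ after $B_1$. The conditional probability that $B$ is good and $t_B=t$ is then at most $2e^{1-c(f_B,t)}$. Now $t_B$ takes at most $3N$ values. So the conditional mean of $\exp(c(f_B,t_B)\ind_{\{B\text{ good}\}})$ is at most $1+6eN\le20N$.

At each level, the product over successive groups of these variables, each divided by $20N$, is a supermartingale. We stop it at the group containing the $M$-th block, and sum over the levels. This gives
\[
E_x\exp\Big(\sum_{B\in\G}c(f_B,t_B)-M\log(20N)\Big)\le i_0 .
\]
The second bound of \eqref{dec2} follows once $\delta C_1\ge\max(N\log(20N),\log i_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-chain}}

Let $b=\max(\beta_{n,h},C_1m_n)$. If $b>n$, then $C_1m_n>n\ge\nq{l_n}$, and $\rho=0$ will do. Otherwise we apply Proposition~\ref{prop-decomp}. By Chebyshev's inequality, outside an event of probability $e^{-3h}+e^{-(1+\delta)h}\le e^{-h}$, we have
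\[
Y\le48\qquad\text{and}\qquad\sum_Bc(f_B,t_B)\le(1+50\delta)h .
\]
Let $\rho$ be the sum of the mean local times of the loops $Q_{f_B,t_B}$. By Lemma~\ref{lem-route}(c) and \eqref{dec1}, the profile $\rho'=\rho/(1+50\delta)$ belongs to $\K_{n,h}$. By \eqref{near} and \eqref{dec1},
\[
\nq{l_n-\rho'}\le6\delta(1+Y)b+4\delta Yb+50\delta b\le600\,\delta b .
\]
It remains to take $\delta=\epsilon/600$. \qed

\subsection{Proof of Theorem~\ref{theo-group}}

We first show that there is $h_0=h_0(q,\epsilon)$ such that, for $h\ge h_0$,
\begin{equation}\label{low}
P\big(\nq{l_n}\ge(1-\epsilon)\beta_{n,h}-h_0m_n\big)\ge e^{-h}.
\end{equation}
We take $h_0\ge C_1$, so we may assume that $b=\beta_{n,h}\ge C_1m_n$. In Steps 1 and 2, $C$ denotes absolute constants.

\medskip\noindent{\bf Step 1:} We reduce to two types of loops. Choose $\rho\in\K_{n,h}$ and $V\ge0$ with $\|V\|_{q'}=1$ and $\scal{V,\rho}\ge(1-\delta)b$. Let $\tilde P$ be the law given by Lemma~\ref{lem-stat}. The entropy inequality and \eqref{dec2} give $\tilde E[Y]\le32$. Then, using also \eqref{dec1} and $\tilde E[l_n]\ge\rho$,
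\begin{gather*}
\tilde E\sum_Bc(f_B,t_B)\le(1+33\delta)h,\qquad\tilde E\sum_Bt_B\le(1+32\delta)n,\\
\tilde E\sum_B\scal{V,f_B}\ge(1-C\delta)b .
\end{gather*}
These are sums over pairs $(f,t)$, weighted by their expected numbers of occurrences. We keep finitely many pairs, and shrink the weights by a factor $1-C\delta$. This gives $\alpha_i\ge0$ and pairs $(f_i,t_i)$, with $c_i=c(f_i,t_i)<\infty$ and $\nq{f_i}\le2\delta b$, such that
\[
\sum_i\alpha_ic_i\le h-3,\qquad\sum_i\alpha_it_i\le n,\qquad\sum_i\alpha_i\scal{V,f_i}\ge(1-C\delta)b .
\]
The first two constraints define a compact polytope of weights, whose vertices have at most two nonzero coordinates. The third sum is maximal at a vertex. So we may assume that only $\alpha_1$ and $\alpha_2$ are nonzero.

\medskip\noindent{\bf Step 2:} We apply Lemma~\ref{lem-glue} to the loops $Q_i=Q_{f_i,t_i}$, with $a=1/2$. We obtain a route of length at most $n$ and cost $h$. The profiles $F_i=k_if_i$ satisfy $\nq{F_1+F_2}\ge(1-C\delta)b$. Let $F_2'$ be the translate of $F_2$ that corresponds to $Q_2'$.

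Suppose that $D_1\cap D_2=\emptyset$. A site outside $D_i$ is missed with $Q_i$-probability at least $1/2$, so \eqref{near} gives $\nq{f_i\ind_{D_i^c}}^q\le2(2\delta)^q\nq{f_i}^q$. Hence
\[
\nq{F_1+F_2'}\ge\big(\nq{F_1}^q+\nq{F_2}^q\big)^{1/q}\ge\nq{F_1\ind_{D_1}+F_2\ind_{D_2}}\ge(1-8\delta)\nq{F_1+F_2}.
\]
Otherwise $F_2'=F_2$. In both cases, by \eqref{near}, every path of the route satisfies
\[
\nq{l_\omega}\ge(1-4\delta)\nq{F_1+F_2'}\ge(1-C\delta)b .
\]
Lemma~\ref{lem-route}(a) and translation invariance give \eqref{low}.

\medskip\noindent{\bf Step 3:} Take $h_0$ large enough for \eqref{main} and \eqref{low} to hold with $\epsilon/4$ in place of $\epsilon$. By \eqref{low}, Markov's inequality and Lemma~\ref{lem-mean}, we have $\beta_{n,2h_0}\le C(q,\epsilon)m_n$. So $\J_n((1-\epsilon)b)\ge2h_0$ when $b/m_n$ is large enough.

If $h_0\le h<\J_n((1-\epsilon)b)$, then $\beta_{n,h}\le(1-\epsilon)b$, and \eqref{main} gives $P(\nq{l_n}\ge b)\le e^{-h}$. If $h>\J_n((1+\epsilon)b)$, then $\beta_{n,h}\ge(1+\epsilon)b$, and \eqref{low} gives $P(\nq{l_n}\ge b)\ge e^{-h}$. Both statements hold as soon as $b/m_n$ exceeds a constant that depends only on $q$ and $\epsilon$. \qed

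\section{The regime of the mean}\label{sec-mean}

In this section the chain is a fixed symmetric transient walk on a group, and constants may depend on it. A {\it test function} is either $F(k)=k^q$, or an eventually constant function with $F(0)=0$. With $\cN$ independent of $Z_u$,
\begin{equation}\label{thetaprime}
\Theta_F'(u)=\frac1g\,E\big[F(Z_u+\cN)-F(Z_u)-F(\cN)\big].
\end{equation}
This derivative is continuous, vanishes at $0$, and is at most $C(1+u^{q-1})$ in absolute value. So, for every $\eta>0$,
\begin{equation}\label{cont}
\big|\Theta_F[\rho]-\Theta_F[\rho']\big|\le\eta\no{\rho+\rho'}+C_\eta\nq{\rho-\rho'}\,\nq{\rho+\rho'}^{q-1}.
\end{equation}
By \eqref{thetaprime}, $\Theta$ is convex and superadditive. Also $\Theta(u)\sim u^q$ at infinity, and Jensen's inequality gives
\begin{equation}\label{jensen}
\nq\rho^q\le\Theta[\rho]+\kappa\no\rho .
\end{equation}

We fix $\xi'>0$ and set $h=J_n(\xi')$. The following lemma is proved in the Appendix.

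\begin{lemma}\label{lem-h}
We have $h\to\infty$. For large $n$, $h\le Cn^{1/q}$ and $\beta_{n,h}^q\le(\kappa+\xi')n$.
\end{lemma}

By \eqref{sob2}, inequality \eqref{sob} holds with $\lambda=h/n$ and $\theta=h((\kappa+\xi')n)^{-1/q}$.

We use a small parameter $\delta$. The notation $O(x_n)$ stands for a quantity bounded by $Cx_n$ for large $n$, with $C$ independent of $\delta$. The notation $o(x_n)$ stands for a quantity whose ratio to $x_n$ vanishes when $n\to\infty$ and then $\delta\to0$.

\subsection{Small pieces of path}

A {\it piece} is a route with prefix-free support, all of whose paths satisfy $\nq{l_\omega}\le2\delta n^{1/q}$. These paths have length at most $(2\delta)^qn$. We first show that a piece has almost no excess of self-intersections.

\begin{lemma}\label{lem-piece}
For $\kappa'>\kappa$ there is $C$ such that every piece satisfies
\[
E_Q\nq{l_\omega}^q\le\kappa'\no{\rho_Q}+C\delta^{q-1}\Big(\no{\rho_Q}+\frac nhH(Q)\Big).
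\]
\end{lemma}

\begin{proof}
Let $\cN'$ be geometric on $\{1,2,\dots\}$ with mean $g'>g$, where $g'$ is so close to $g$ that $\kappa''=E[\cN'^q]/g'\le\kappa'$. For $l\in\N$, set
\[
v(l)=\frac1{g'}E\big[(l+\cN')^q-l^q-\cN'^q\big].
\]
This function is nondecreasing, and $0\le v(l)\le C_0l^{q-1}$. The function $w(l)=E(l+\cN')^q$ satisfies $w(l)-w(l-1)=(w(l)-l^q)/g'=v(l)+\kappa''$. It follows that
\[
v(l)-g'\big(v(l)-v(l-1)\big)=l^q-(l-1)^q-\kappa'' .
\]
Let $\tau$ be the first $k$ such that $(S(0),\dots,S(k))$ is in the support of $Q$, or $\nq{l_{k+1}}>2\delta n^{1/q}$. We apply Lemma~\ref{lem-super} with $A=g'$, $s=1-g/g'$, and $V_k=a\,v(l_k)\ind_{\{k\le\tau\}}$, where $a=s\theta\,C_0^{-1}(2\delta n^{1/q})^{1-q}$. We obtain
\[
\sum_{Q(\omega)>0}p(\omega)\exp\big(a(\nq{l_\omega}^q-\kappa''|\omega|)-\lambda|\omega|\big)\le1 .
\]
Since $1/a\le C\delta^{q-1}n/h$, the entropy inequality concludes the proof.
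\end{proof}

Let $\ell_1,\dots,\ell_K$ be random profiles adapted to some filtration, with $K\le C(\delta)$. We write $\E$ for the expectation, and $\E_j$ for the conditional expectation given the past before step $j$. Assume that the conditional law of $\ell_j$ is the law of $l_\omega$ under a piece $Q_j$, and set
\[
\rho_j=\E_j[\ell_j],\qquad L=\sum_j\ell_j,\qquad\rho=\sum_j\rho_j .
\]
We call the sequence {\it regular} if
\[
\no L+\no\rho=O(n)\ \text{ surely},\qquad\E\nq L^q=O(n),\qquad\E\sum_jH(Q_j)=O(h).
\]
For such a sequence, Lemma~\ref{lem-piece} gives
\begin{equation}\label{noexcess}
\E\sum_j\big(\E_j\nq{\ell_j}^q-\kappa\no{\rho_j}\big)_+=o(n).
\end{equation}

\begin{lemma}\label{lem-window}
Consider a regular sequence, an integer $T\ge1$, and a Lipschitz function $F$ with $F(0)=0$. Then, with $\epsilon_T\to0$ as $T\to\infty$,
\begin{align}
\E\sum_j\no{\rho_j-p^T\rho_j}&=o(n),\label{w1}\\
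\E\sum_j\no{\E_j[F(\ell_j)]-\kappa_F\rho_j}&=o(n),\label{w2}\\
\E\sum_j\|p^T\ind_{\{\ell_j>0\}}\|_2^2&\le\epsilon_Tn+o(n).\label{w3}
\end{align}
\end{lemma}

\begin{proof}
We work with one piece $Q$. An error is {\it negligible} if, for fixed $T$, its sum over the pieces $Q_j$ has expectation $o(n)$. Constants are negligible. So is $\sqrt{\no{\rho_Q}H(Q)}$, by the Cauchy--Schwarz inequality and $h/n\to0$.

Continue the piece with the free walk, and call $\tau$ the stopping time at which the piece ends. Let $d_k$ be the total variation distance between the conditional law of the $3T$ steps after time $k$ and the law of free steps. The chain rule and Pinsker's inequality give $\sum_kE_Q[d_k^2]\le2TH(Q)$. Hence
\begin{equation}\label{pinsker}
E_Q\sum_{k<\tau}d_k\le\sqrt{2T\no{\rho_Q}H(Q)}\quad\text{is negligible.}
\end{equation}
Since $p$ is symmetric, $\no{\rho_Q-p\rho_Q}\le2+2E_Q\sum_{k<\tau}d_k$. This proves \eqref{w1}.

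\medskip\noindent{\bf Step 1:} We show that short windows hardly overlap. For $iT<\tau$, let $\ell^{(i)}$ be the local time of the window $[iT,(i+1)T)$, and set
\[
\Delta=\sum_z\Big(\sum_i\ell^{(i)}(z)-\max_i\ell^{(i)}(z)\Big).
\]
Nonnegative integers $a_i$ with sum $a$ satisfy $a^q-\sum a_i^q\ge(2^{q-1}-1)(a-\max a_i)$, because $a\ge2a_i$ for all but one $i$. Therefore
\[
\Delta\le C\Big(\nq{l_\tau}^q-\sum_i\nq{\ell^{(i)}}^q\Big)+C_T,
\]
where $C_T$ accounts for the last window. By \eqref{pinsker} and Lemma~\ref{lem-mean}, $E_Q\sum_i\nq{\ell^{(i)}}^q\ge(\kappa-\epsilon_T)\no{\rho_Q}$, up to a negligible error. With \eqref{noexcess}, we obtain
\begin{equation}\label{overlap}
E_Q[\Delta]\le\epsilon_T\no{\rho_Q}+\text{negligible}.
\end{equation}

\noindent{\bf Step 2:} The function $\bar F(k)=F(k)-\kappa_Fk$ is Lipschitz, and $E[\bar F(\cN)]=0$. For the free walk, the Markov property at the first visit to each site gives
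\[
\no{E[\bar F(l_T)]}\le C\sum_{k=1}^T(g-g_k)\le\epsilon_TT .
\]
Also, $\no{\bar F(l_\tau)-\sum_i\bar F(\ell^{(i)})}\le C(\Delta+T)$. By \eqref{pinsker} and \eqref{overlap}, $\no{E_Q[\bar F(l_\tau)]}$ is at most $\epsilon_T\no{\rho_Q}$ plus a negligible error. As $T$ is arbitrary, \eqref{w2} follows.

\medskip\noindent{\bf Step 3:} Let $\mathcal R_k=\{S(0),\dots,S(k)\}$. Ordering pairs of sites by their first visits,
\[
\|p^T\ind_{\{l_\tau>0\}}\|_2^2\le2\sum_{k<\tau}p^{2T}(S(k),\mathcal R_k).
\]
Consider the event that $S(k+2T)$ belongs to $\mathcal R_k$, and is not revisited during the next $T$ steps. For the free walk, its conditional probability at time $k$ is at least $p^{2T}(S(k),\mathcal R_k)/g$. When it occurs, time $k+2T$ is the last visit of its window to a site seen by an earlier window. So it occurs for at most $\Delta+2T$ values of $k<\tau$. Now \eqref{w3} follows from \eqref{pinsker} and \eqref{overlap}.
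\end{proof}

\subsection{A Poisson approximation}

\begin{proposition}\label{prop-poisson}
For a regular sequence, $\E\big|\no L-\no\rho\big|=o(n)$, and
\begin{equation}\label{p1}
\E\sup_{|A|\le an}\nq{(L-\rho)\ind_A}^q\le\epsilon(a)\,n+o(n),\qquad\text{with }\lim_{a\to0}\epsilon(a)=0 .
\end{equation}
Moreover, for every test function $F$,
\begin{equation}\label{p2}
\E\Big|\sum_zF(L(z))-\kappa_F\no L-\Theta_F[\rho]\Big|=o(n).
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because $\no L-\no\rho$ is a sum of martingale differences, and $\E\sum_j\no{\ell_j}^2\le C\delta^qn^2$. So, in \eqref{p2}, it suffices to compare $\sum_zF(L(z))$ with $\sum_z\hat F(\rho(z))$, where $\hat F(u)=E[F(Z_u)]$.

We use the following consequence of the inequalities of Burkholder \cite{Bu} and Stein \cite{St}. For nonnegative adapted variables $a_j$ and $r>1$,
\begin{equation}\label{burk}
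\E\Big|\sum_j(a_j-\E_ja_j)\Big|^r\le C_r\,\E\Big(\sum_ja_j^2\Big)^{r/2}\le C_r\,\E\Big(\max_ja_j\sum_ja_j\Big)^{r/2}.
\end{equation}
In particular, $\E\nq\rho^q=O(n)$.

\medskip\noindent{\bf Step 1:} We prove \eqref{p1}. Write $L-\rho=U+W$, where $U$ and $W$ are the compensated sums of $(\ell_j-R)_+$ and of $\min(\ell_j,R)$. Since $(k-R)_+^q\le k^q-\min(k,R)^q$, \eqref{noexcess} and \eqref{w2} give
\[
\E\sum_j\nq{(\ell_j-R)_+}^q\le\epsilon_Rn+o(n),\qquad\text{with }\lim_{R\to\infty}\epsilon_R=0 .
\]
We apply \eqref{burk} at each site. With $r=q$ and the Cauchy--Schwarz inequality, we get $\E\nq U^q\le C\sqrt{\epsilon_R}\,n+o(n)$. With $r=2q$, we get $\E\|W\|_{2q}^{2q}\le CR^qn$. Finally $\nq{W\ind_A}^q\le|A|^{1/2}\|W\|_{2q}^q$. We take $R$ large, and then $a$ small.

\medskip\noindent{\bf Step 2:} We reduce \eqref{p2} to exponential functions. The set $\{\max(L,\rho)>R\}$ has at most $Cn/R$ sites. So \eqref{p1} and H\"older's inequality give
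\[
\E\sum_z\big|(L(z)^q-R^q)_+-(\rho(z)^q-R^q)_+\big|\le\epsilon_Rn+o(n).
\]
Also, $|E(Z_u^q-R^q)_+-(u^q-R^q)_+|\le\epsilon_R(u+u^q)$ for all $u$. For $u\ge\sqrt R$, this holds because $Z_u/u\to1$ in $L^q$. For $u\le\sqrt R$, the left side is at most $E[Z_u^{q+1}]/R\le C(u+u^{q+1})/R$.

We may therefore replace $k^q$ by $\min(k,R)^q$, and assume that $F$ is eventually constant. By Weierstrass' theorem in the variable $2^{-k}$, $F$ is then a uniform limit of linear combinations of functions $1-s^k$, with $s\in(0,1)$. A uniform error $\eta$ changes the two sums by at most $\eta\no L$ and $\eta\no\rho$. So it is enough to treat $F(k)=1-s^k$, for which $\hat F(u)=1-e^{-cu}$ with $c=\kappa_F$.

\medskip\noindent{\bf Step 3:} We show that $\E|\sum_z(s^{L(z)}-e^{-c\rho(z)})|=o(n)$. Let $\varphi$ be Lipschitz with values in $[0,1]$, equal to $1$ on $[0,R]$ and to $0$ beyond $2R$. Inserting the factor $\varphi(\rho(z))$ changes the sum by at most $Cn/R$. From now on, constants may depend on $R$. Set $\psi(u)=\varphi(u)e^{-cu}$, and
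\[
\phi_j=s^{\ell_1+\dots+\ell_{j-1}}\,e^{c(\rho_1+\dots+\rho_j)}\,\ind_{\{\rho_1+\dots+\rho_j\le2R\}} .
\]
The function $\phi_j$ is bounded, and known before step $j$. By telescoping, at each site,
\begin{equation}\label{telescope}
\varphi(\rho)\big(s^L-e^{-c\rho}\big)=\psi(\rho)\sum_j\phi_j\big(s^{\ell_j}-e^{-c\rho_j}\big).
\end{equation}

The function $x\mapsto e^{-x}-1+x$ is Lipschitz on $[0,\infty)$, and lies between $0$ and $x^2$. By \eqref{w1} and \eqref{w2}, $c\rho_j$ is close in $\ell^1$ to $p^T\E_j[F(\ell_j)]$, whose $\ell^2$ norm is controlled by \eqref{w3}. Hence $\E\sum_j\no{e^{-c\rho_j}-1+c\rho_j}=o(n)$. Using \eqref{w2} again, we may replace $e^{-c\rho_j}$ by $\E_j[s^{\ell_j}]$ in \eqref{telescope}. It remains to bound $\scal{\psi(\rho),M}$, where
\[
M=\sum_j\phi_j\big(F(\ell_j)-\E_j[F(\ell_j)]\big).
\]
Martingale differences are orthogonal, and $0\le F(\ell_j)\le\ind_{\{\ell_j>0\}}$. So, by \eqref{w3},
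\[
\E\|M\|_2^2\le Cn,\qquad\E\|p^TM\|_2^2\le C\epsilon_Tn+o(n),\qquad\E\scal{1,M}^2\le C\delta^qn^2 .
\]
Let $f=1-\psi(\rho)$. It is a Lipschitz function of $\bar\rho=\min(\rho,2R)$, and $\|f\|_2^2\le Cn$. Moreover,
\[
\|f-p^Tf\|_2^2\le C\sum_{x,y}p^T(x,y)(\bar\rho(x)-\bar\rho(y))(\rho(x)-\rho(y))\le C\no{\rho-p^T\rho},
\]
and the right side has expectation $o(n)$. We now write
\[
\scal{\psi(\rho),M}=\scal{1,M}-\scal{f,p^TM}-\scal{f-p^Tf,M}.
\]
By the Cauchy--Schwarz inequality, $\E|\scal{\psi(\rho),M}|\le C\sqrt{\epsilon_T}\,n+o(n)$. We let $T\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{Closing a piece into loops}

For a bridge $Q$ from $x$ to $y$, let $Q^\circ$ be the loop made of a sample of $Q$ followed by the reversal of an independent sample. Note that $\rho_{Q^\circ}=2\rho_Q+\ind_{\{y\}}-\ind_{\{x\}}$.

\begin{lemma}\label{lem-close}
Let $\eta\in(0,1)$, and let $n$ be large. For every piece $Q$ there are a finite probability vector $(w_i)$, pieces $Q_i$ which are bridges, and numbers $c_i$ and $t_i\le((2\delta)^q+\eta)n$, such that:
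\begin{itemize}
\item[(i)] $H(Q_i)\le c_i$, and $Q_i^\circ$ has length at most $2t_i$ and cost $2c_i$;
\item[(ii)] $\sum w_it_i\le\no{\rho_Q}+\eta n$ and $\sum w_ic_i\le(1+\eta)H(Q)+C(\eta)$;
\item[(iii)] $\bar\rho=\sum w_i\rho_{Q_i}$ satisfies $\bar\rho\le\rho_Q$ and $\nq{\rho_Q-\bar\rho}\le\eta n^{1/q}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1:} We shorten the paths so that they end in a set of bounded size. We may assume that $\rho_Q\ne0$. Let $V=(\rho_Q/\nq{\rho_Q})^{q-1}$, so that $\pi=V^{q'}$ is a probability. Let $\eta_1=\eta^q/3$. Cut each path $\omega$ into consecutive segments, ending a segment when the norm of its local time reaches $\eta_1n^{1/q}$. There are at most $1+\eta_1^{-q}$ segments.

Let $A$ consist of $m$ independent samples of $\pi$. Consider a segment with local time $\ell$, and put $y=\pi(\ell>0)$. It misses $A$ with probability $(1-y)^m$, and $\scal{V,\ell}\le y^{1/q'}n^{1/q}$ by H\"older's inequality. Now $y^{1/q'}(1-y)^m\le m^{-1/q'}$. So we can fix $A$, of size at most $C(\eta)$, such that the segments missing $A$ contribute at most $\eta_1n^{1/q}$ to $E_Q\scal{V,l_\omega}$.

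Let $\omega'$ be $\omega$ stopped at the first visit to $A$ within the last segment that meets $A$. If no segment meets $A$, let $\omega'$ have length zero. With $\bar\rho=E_Q[l_{\omega'}]$, we have $\scal{V,\rho_Q-\bar\rho}\le3\eta_1n^{1/q}$. Hence
\[
\nq{\rho_Q-\bar\rho}^q\le\scal{\rho_Q^{q-1},\rho_Q-\bar\rho}\le\eta^qn .
\]

\noindent{\bf Step 2:} Let $x$ be the starting point. The {\it label} $i$ of $\omega$ records the index of the segment where $\omega'$ stops, the endpoint of $\omega'$, the length $t_i$ of $\omega'$ rounded up to a multiple of $\eta n$, and the two integers
\[
j=\Big\lceil\log_+\frac{Q(\omega)}{p(\omega)}\Big\rceil\qquad\text{and}\qquad v=l_\omega(x).
\]
Let $w_i$ be the probability of the label $i$, and let $Q_i$ be the conditional law of $\omega'$. This is a bridge with prefix-free support. Since the support of $Q$ is prefix-free, $Q_i(\omega')\le e^jp(\omega')/w_i$.

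Reversal preserves weights. An infinite path has at most $v+1$ initial segments among the reversed paths, because these end at $x$ and visit $x$ at most $v+1$ times. So (i) holds with
\[
c_i=j+\log(1/w_i)+\log(v+1).
\]
We have $E_Q[j]\le H(Q)+2$. Since $\cN$ has an exponential moment, the entropy inequality gives $E_Q[v]\le C(1+H(Q))$. A variable with values in $\N$ and mean $a$ has Shannon entropy at most $1+\log(1+a)$. The other entries of the label take at most $C(\eta)$ values. Thus $\sum w_ic_i\le H(Q)+3\log(1+H(Q))+C(\eta)$, and (ii) follows.
\end{proof}

\subsection{The upper bound in \eqref{mean}}

\begin{proposition}\label{prop-upper}
For $\epsilon>0$ there are $\eta,a>0$ such that, for large $n$ and outside an event of probability $e^{-(1+\eta)h}$, some profile $\rho$ with $\no\rho\le n$ and $I(\rho)<h$ satisfies \eqref{shape}.
\end{proposition}

\begin{proof}
By \eqref{exp}, there is $A_1$ such that $P(\nq{l_n}>A_1n^{1/q})\le e^{-3h}$. Let $\eta<1/4$. Suppose that, for infinitely many $n$, the event that no suitable profile exists has probability larger than $e^{-(1+\eta)h}$. This event then contains a finite set $W$ of paths of length $n$, with $P(W)\ge e^{-(1+2\eta)h}$, on which $\nq{l_n}\le A_1n^{1/q}$.

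We work under $P(\cdot|W)$. Cut the path into blocks, ending a block when the norm of its local time reaches $\delta n^{1/q}$, or at time $n$. There are at most $K=\lceil(A_1/\delta)^q\rceil+1$ blocks, and we complete them with empty ones. The conditional law of each block is a piece $Q_j$, and the chain rule gives $\E\sum_jH(Q_j)\le(1+2\eta)h$. So we have a regular sequence, with $L=l_n$ and compensator $\rho$.

Apply Lemma~\ref{lem-close} to each $Q_j$, with precision $\delta/K$. Let $\rho^\circ$ be the sum over $j$ of the profiles $\frac12\sum_iw_i\rho_{Q_i^\circ}$. Using Lemma~\ref{lem-route}(c),
\[
\no{\rho^\circ}\le\no\rho,\qquad\nq{\rho^\circ-\rho}=o(n^{1/q}),\qquad\E[I(\rho^\circ)]\le(1+2\eta)h+o(h).
\]
By Markov's inequality, $I(\rho^\circ)\le(1+3\eta)h$ with probability at least $\eta/2$. Choose $a$ small, in terms of $\eta$ and $\epsilon$. By Proposition~\ref{prop-poisson}, for $\delta$ small and $n$ large, the following holds with probability at least $1-\eta/4$: we have $\no\rho\le(1+\eta)n$, and $\rho$ satisfies \eqref{shape} with both errors halved.

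Some path of $W$ has all these properties. For this path, \eqref{jensen} bounds $\nq\rho/n^{1/q}$ by a constant independent of $\eta$. The profile $\rho^\circ/(1+4\eta)$ has mass at most $n$, and $I(\rho^\circ/(1+4\eta))<h$. If $\eta$ was chosen small enough, \eqref{cont} shows that it satisfies \eqref{shape}. This contradicts the definition of $W$.
\end{proof}

Apply Proposition~\ref{prop-upper} with $\xi'=\xi-\epsilon$ and precision $\epsilon/2$. The conditions $\no\rho\le n$ and $I(\rho)<h$ force $\Theta[\rho]<(\xi-\epsilon)n$. Then \eqref{shape} gives $\nq{l_n}^q<(\kappa+\xi-\epsilon/2)n$. By Lemma~\ref{lem-mean}, this excludes $\mathcal A_n(\xi)$ for large $n$, and the upper bound in \eqref{mean} follows.

\subsection{The lower bound in \eqref{mean}}

We now take $\xi'=\xi+\epsilon$. Choose $\rho^*$ with $\no{\rho^*}\le n$, $I(\rho^*)\le h+1$ and $\Theta[\rho^*]\ge\xi'n$. By \eqref{sob}, $\nq{\rho^*}=O(n^{1/q})$.

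\medskip\noindent{\bf Step 1:} We write $\rho^*$ as a combination of bridges. Under the law $\tilde P$ of Lemma~\ref{lem-stat}, cut the first $t=\lfloor\no{\rho^*}\rfloor$ steps into blocks, as in the previous proof. Let $w_Q$ be the expected number of blocks whose conditional law is the piece $Q$. Then
\[
\sum_Qw_Q\,\rho_Q=\frac t{\no{\rho^*}}\rho^*\qquad\text{and}\qquad\sum_Qw_QH(Q)\le h+1 .
\]
Every block but the last has norm at least $\delta n^{1/q}$, so Lemma~\ref{lem-piece} gives $\sum_Qw_Q\le C(\delta)$. Apply Lemma~\ref{lem-close} to each $Q$, with precision $\delta/C(\delta)$. We obtain finitely many bridges $Q_i$, with weights $w_i$ of sum at most $C(\delta)$. We add $\delta h/\sum_iw_i$ to each $c_i$. Then, using \eqref{cont},
\[
\sum_iw_it_i\le(1+\delta)n,\qquad\sum_iw_ic_i\le(1+3\delta)h,\qquad\Theta\Big[\sum_iw_i\rho_{Q_i}\Big]\ge\xi'n-o(n).
\]
On the polytope of weights defined by the first two constraints, $\sum_iw_i$ is bounded in terms of $\delta$. By \eqref{sob} and Lemma~\ref{lem-route}(c), applied to the loops $Q_i^\circ$, we also have $\nq{\sum_iw_i\rho_{Q_i}}=O(n^{1/q})$ there. Since $\Theta$ is convex, we may move to a vertex, and assume that only $w_1$ and $w_2$ are nonzero.

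\medskip\noindent{\bf Step 2:} Apply Lemma~\ref{lem-glue} to $Q_1^\circ$ and $Q_2^\circ$, with $\alpha_i=w_i/(2+8\delta)$ and $a=1/h$. For large $n$, the resulting route has length at most $n$ and cost $h-\log4$. Let $\sigma_i=2k_i\rho_{Q_i}$. Since $\nq{\rho_{Q_i}}\le2\delta n^{1/q}$, \eqref{cont} gives $\Theta[\sigma_1+\sigma_2]\ge\xi'n-o(n)$.

Let $\sigma_2'$ be the translate of $\sigma_2$ given by that lemma. If $D_1\cap D_2\ne\emptyset$, then $\sigma_2'=\sigma_2$. Otherwise, note that for $z\notin D_i$, H\"older's inequality gives $\rho_{Q_i}(z)^q\le h^{1-q}E_{Q_i}[l_\omega(z)^q]$. So $\nq{\sigma_i\ind_{D_i^c}}=o(n^{1/q})$, and
\[
\Theta[\sigma_1+\sigma_2']\ge\Theta[\sigma_1]+\Theta[\sigma_2]\ge\Theta[\sigma_1\ind_{D_1}+\sigma_2\ind_{D_2}]\ge\Theta[\sigma_1+\sigma_2]-o(n).
\]
In both cases, $\Theta[\sigma_1+\sigma_2']\ge\xi'n-o(n)$.

\medskip\noindent{\bf Step 3:} The route contains $2k_1+2k_2$ independent bridges. Their local times, taken before reversal, form a regular sequence with $\rho=\sigma_1+\sigma_2'$. Indeed, Rosenthal's inequality gives $\E\nq L^q\le C(\nq\rho^q+\sum_j\E\nq{\ell_j}^q)$, which is $O(n)$ by Lemma~\ref{lem-piece}. A path $\omega$ of the route satisfies $\nq{l_\omega}\ge\nq L-C(\delta)$ and $|\omega|\le\no L+o(n)$. So, by \eqref{p2}, for $\delta$ small and $n$ large, the route gives probability at least $1/2$ to
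\[
\nq{l_\omega}^q-\kappa|\omega|\ge(\xi+\epsilon/2)\,n .
\]
By Lemma~\ref{lem-route}(a), with $P$-probability at least $2e^{-h}$, there is a first time $\tau\le n$ at which $\nq{l_\tau}^q-\kappa\tau\ge(\xi+\epsilon/2)n$. By the strong Markov property and Lemma~\ref{lem-mean}, with conditional probability at least $1/2$,
\[
\nq{l_n-l_\tau}^q\ge\kappa(n-\tau)-\epsilon n/2 .
\]
Then $\nq{l_n}^q\ge(\kappa+\xi)n$, and $\mathcal A_n(\xi)$ occurs. This is the lower bound in \eqref{mean}.

The last statement of Theorem~\ref{theo-mean} follows from this lower bound and from Proposition~\ref{prop-upper} with $\xi'=\xi+\epsilon$, since $e^{-\eta h}\to0$. \qed

\section{About the shape transition}\label{sec-shape}

We prove Corollary~\ref{cor-shape}. By Theorem~\ref{theo-mean}, it suffices to estimate $J_n(\xi)$. Let $\cE(f)=\scal{f,f-pf}$. We use two classical facts \cite{Gr,VSC}. First, the ball $B_r$ of the word metric satisfies $|B_r|\asymp r^d$ if $d<\infty$, and $|B_r|\ge c_Dr^D$ for every $D$ otherwise. Second, if $|B_r|\ge cr^D$ with $D>2$, then the walk is transient, and $\|f\|_{2D/(D-2)}^2\le C\cE(f)$ for finitely supported $f$. We show in \eqref{dirichlet} below that $\cE(\sqrt\rho)\le I(\rho)$. Hence
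\begin{equation}\label{sobolev}
\|\rho\|_s\le C_s\,I(\rho)\qquad\text{for all }s>1\text{ with }s\ge q_c .
\end{equation}
In particular, $\chi_q>0$ when $q\ge q_c$. It is finite by Lemma~\ref{lem-h}.

\medskip\noindent{\bf Proof of (ii).} Multiples of a fixed profile and \eqref{jensen} give $\limsup J_n(\xi)/(\xi n)^{1/q}\le\chi_q$. For the opposite bound, suppose first that $q\le2$. Then $(x+y)^q-x^q-y^q\le qx^{q-1}y$. By \eqref{thetaprime} and Jensen's inequality, $\Theta(u)\le u^q$, and so $J_n(\xi)\ge\chi_q(\xi n)^{1/q}$. This covers $q=q_c$ when $d\ge4$.

If $q>q_c$, pick $s\in(q_c,q)$. For every $\eta>0$, we have $\Theta(u)\le\eta u+C_\eta u^s+(1+\eta)u^q$. By \eqref{sobolev}, a profile with $I(\rho)\le Cn^{1/q}$ has $\|\rho\|_s^s\le Cn^{s/q}$. So an almost optimal profile satisfies $(1+\eta)\nq\rho^q\ge(\xi-2\eta)n$ for large $n$, and we let $\eta\to0$.

\medskip\noindent{\bf Proof of (i) and (iii).} For $q\le q_c$, we have $\Theta(u)\le\xi u/2+C_\xi u^{q_c}$. So \eqref{sobolev} gives $J_n(\xi)\ge c_\xi n^{1-2/d}$.

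Let $\phi$ be the principal eigenfunction of $p$ restricted to $B_r$, with $\|\phi\|_2=1$ and eigenvalue $\lambda_1$. A tent function shows that $1-\lambda_1\le Cr^{-2}$. Take $\rho=n\phi^2$. Lemma~\ref{lem-stat}, with $\tilde p(x,y)=p(x,y)\phi(y)/(\lambda_1\phi(x))$, gives
\[
I(\rho)\le n\log(1/\lambda_1)\le Cn/r^2 .
\]
By H\"older's inequality, $\nq\rho^q\ge n^q|B_r|^{1-q}$. In view of \eqref{jensen}, we can take $r$ to be a small multiple of $n^{1/d}$, and we obtain $J_n(\xi)\le C_\xi n^{1-2/d}$. When $q=d=3$, we have $\Theta[\rho]\ge\|\rho\|_2^2\ge n^2/|B_r|$. So we can take $r$ of order $(n/\xi)^{1/3}$, and $J_n(\xi)\le C\xi^{2/3}n^{1/3}$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem-stat}}

Let $D$ be the support of $\rho$. Letting $u$ tend to $0$ outside $D$, we find
\[
I(\rho)=\sup_{\psi\in\R^D}\sum_{x\in D}\rho(x)\Big(\psi(x)-\log\sum_{y\in D}p(x,y)e^{\psi(y)}\Big).
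\]
By the variational formula for relative entropy, this equals
\[
\sup_\psi\ \min_{\tilde p}\ \sum_{x,y\in D}\rho(x)\tilde p(x,y)\Big(\log\frac{\tilde p(x,y)}{p(x,y)}+\psi(x)-\psi(y)\Big),
\]
where $\tilde p$ runs over the compact convex set of stochastic matrices on $D$. The minimax theorem allows us to exchange $\sup$ and $\min$. The supremum over $\psi$ is then infinite unless $\rho\tilde p=\rho$. This proves the formula.

With $t=\lfloor\no\rho\rfloor$, we have $H(\tilde P|P_\nu)=tI(\rho)/\no\rho$. The variables $S(0),\dots,S(t)$ have law $\nu$, so $\tilde E[l_n]\ge\min(t+1,n)\,\nu\ge\rho$. \qed

\subsection{Proof of Lemma~\ref{lem-mean}}

We number the visits to each site starting from the last one. By the Markov property,
\[
E\nq{l_n}^q=\sum_{k=1}^nE\big[l_k(o)^q-(l_k(o)-1)^q\big].
\]
The $k$-th term is comparable to $E[l_k(o)^{q-1}]$. This is comparable to $g_k^{q-1}$, because $E[l_k(o)^j]\le j!\,g_k^j$ for all integers $j$. Since $g_k\le g_n\le2g_k$ for $n/2\le k\le n$, the first claim follows.

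In the transient case, the terms increase to $E[\cN^q-(\cN-1)^q]=\kappa$. The process $\nq{l_n}^q$ is superadditive, so Kingman's theorem gives the convergence. \qed

\subsection{Proof of Lemma~\ref{lem-h}}

Pick $x\ne o$ with $\mu(x)>0$. By Lemma~\ref{lem-stat}, $I(\ind_{\{o,x\}})\le2\log(1/\mu(x))$. A multiple of this profile and \eqref{jensen} give $h\le Cn^{1/q}$.

Next, let $u$ decrease to $\sqrt\rho$ in the definition of $I$, and use $\log(u/pu)\ge1-pu/u$. This gives
\begin{equation}\label{dirichlet}
\cE(\sqrt\rho)\le I(\rho).
\end{equation}
Let $G=\sum_kp^k$. For a finite set $A$, the Cauchy--Schwarz inequality gives $\scal{\ind_A,\sqrt\rho}^2\le I(\rho)\scal{\ind_A,G\ind_A}$. By symmetry, $p^k(x,y)\le p^{2\lfloor k/2\rfloor}(o,o)$. So, for every $j$,
\[
\scal{\ind_A,G\ind_A}\le j|A|+|A|^2\sum_{k\ge j}p^{2\lfloor k/2\rfloor}(o,o),
\]
and $\scal{\ind_A,G\ind_A}/|A|^2\to0$ as $|A|\to\infty$. Thus, if $I(\rho)\le B$, then $\rho\le gB$, and the set $\{\rho\ge a\}$ has at most $C(a,B)$ sites. For $\no\rho\le n$, this implies $\Theta[\rho]\le n\Theta(a)/a+C(a,B)$, which is less than $\xi'n$ for $a$ small and $n$ large. Hence $h\to\infty$.

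Finally, let $\rho\in\K_{n,h}$ and $0<s<1$. Then $I(s\rho)<h$, so $\Theta[s\rho]<\xi'n$. By \eqref{jensen}, $\nq{s\rho}^q\le(\kappa+\xi')n$, and we let $s\to1$. \qed

\end{document}
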